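\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}

\title{A short proof that limit groups are CAT(0)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alibegovi\'c and Bestvina that
limit groups admit geometric actions on CAT(0) spaces with isolated
flats.
\end{abstract}
\maketitle

\section{Introduction}

An action is \emph{geometric} if it is isometric, proper and cocompact,
and a \emph{CAT(0) group} is one with a geometric action on a proper
CAT(0) space. The fundamental group of a compact locally CAT(0) space is
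the basic example. Our reference for this geometry is \cite{BH}.
Alibegovi\'c and Bestvina \cite{AB} proved that limit groups are CAT(0)
groups, and that the space can be chosen to have isolated flats. The
purpose of this paper is to give a simpler proof of both statements.

A finitely generated group is a \emph{limit group} if each of its finite
subsets is mapped injectively by some homomorphism to a free group. The
name is Sela's \cite{Sela}; the same groups are called fully residually
free in \cite{KM}, and \cite{CG} is an introduction to the subject. We
need two facts about them. One is the embedding theorem of Kharlampovich
and Myasnikov (Theorem \ref{embedding}), a version of which is also the
starting point of \cite{AB}. The other is elementary and well known.
Call a group \emph{CSA} if the centralizer $Z(g)$ of every $g\neq 1$ is
abelian and malnormal. This property passes to subgroups, and it implies
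that two such centralizers either coincide or intersect trivially.

\begin{prop}\label{csa}
Limit groups are CSA.
\end{prop}

Indeed, a failure of CSA is witnessed by finitely many equations and
inequations. These would survive in a free group, and free groups are
CSA.

\begin{thm*}[Alibegovi\'c--Bestvina]
Every limit group is the fundamental group of a compact locally CAT(0)
space whose universal cover has isolated flats.
\end{thm*}

The proof runs as follows. We work with a single class of piecewise
Euclidean spaces, the \emph{tube complexes}. Section \ref{tubes} shows
that their covering spaces are exhausted by $\pi_1$-injective tube
complexes, and Section \ref{ice} deduces that every limit group is the
fundamental group of a tube complex. This half is a streamlined form of
the argument in \cite{AB}, where the idea of cutting a compact piece out
of a covering space by shortening strips to rectangles comes from. We
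need no hyperbolic surfaces, and the induction no longer has to keep
track of finite generation.

The main simplification is in Section \ref{flats}. For a CSA group, flats
are isolated as soon as each of them is moved a uniformly bounded
distance by some nontrivial element. In a tube complex with CSA
fundamental group this holds because a fixed power of $g$ preserves every
line parallel to an axis of $g$. These two observations replace the
combination theorem of \cite[Section 4]{AB} and the six lemmas that
accompany it. They make no reference to the ambient group in which the
limit group was embedded.

There is a second known route to isolated flats, noted in \cite{AB} and
followed by Bumagin and Kharlampovich \cite{BK} in their extension to
$\Z^n$-free groups. One quotes the relative hyperbolicity of limit groups
\cite{Dahmani,Alibegovic} and then a theorem of Hruska and Kleiner
\cite[Theorem 1.2.1]{HK}. That route rests on a combination theorem for
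relatively hyperbolic groups and on the theory of asymptotic cones. We use
neither. Apart from the embedding theorem, everything we quote in the
proof is textbook material from \cite{BH} and \cite{Serre}.

\section{Tube complexes}\label{tubes}

By a \emph{local isometry} we mean a map that is locally distance
preserving.

\begin{definition}
A \emph{block} is the product of a flat torus and a Euclidean box, either
of which may be a point. A \emph{tube} is a metric product
$E\times[0,1]$, where $E$ is a circle, a compact interval or a point. To
\emph{attach} it to a space $Y'$ is to glue its two ends to $Y'$ by local
isometries $E\to Y'$. A \emph{tube complex} is a space obtained from a
finite disjoint union of blocks by attaching finitely many tubes, one
after another.
\end{definition}

Attaching a tube to a locally CAT(0) space gives a locally CAT(0) space
\cite[II.11.13]{BH}. Hence tube complexes are compact, piecewise
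Euclidean and locally CAT(0). The inclusion of $Y'$ in the new space is a
local isometry, since collapsing the ends of the tube retracts a
neighborhood of $Y'$ onto $Y'$ without increasing lengths. Subpolyhedra
will always carry their intrinsic metrics.

The standard facts that we need are collected in the next proposition. A
\emph{line} is an isometrically embedded copy of $\R$, and two lines are
\emph{parallel} if their Hausdorff distance is finite.

\begin{prop}\label{standard}
Let $Y$ be a compact connected locally CAT(0) space and $G=\pi_1(Y)$.
\begin{enumerate}
\item The universal cover $\tilde Y$ is CAT(0), and $G$ is torsion-free
and acts on it freely and geometrically. A local isometry to $Y$ from
another such space is $\pi_1$-injective and lifts to an isometric
embedding of universal covers \cite[II.4.1, II.4.13, II.4.14]{BH}.
\item Every $g\neq1$ has an \emph{axis}, that is, an invariant line. All
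axes of $g$ are parallel, and $g$ translates each of them by
$|g|=\min_x d(x,gx)$ \cite[II.6.8, II.6.10]{BH}.
\item The lines parallel to a given line fill a convex subset
$Q\times\R$ of $\tilde Y$, in which they are the lines $\{q\}\times\R$
\cite[II.2.14]{BH}.
\item Every abelian subgroup $A$ of $G$ is finitely generated. It acts
cocompactly on an isometrically embedded Euclidean space in $\tilde Y$,
each $a\in A$ acting as a translation of length $|a|$
\cite[II.7.1, II.7.6]{BH}.
\end{enumerate}
\end{prop}

\begin{thm}\label{exhaust}
Let $X$ be a connected covering space of a connected tube complex $Y$.
Every compact set $K\subset X$ lies in a connected subpolyhedron
$C\subset X$ such that $C$ is a tube complex and $\pi_1(C)\to\pi_1(X)$ is
injective.
\end{thm}

\begin{proof}
We use induction on the number of tubes. If there are none, then
$X=T\times\R^k\times B$ for a flat torus $T$ and a box $B$, and we take
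$C=T\times[-R,R]^k\times B$ with $R$ large.

Otherwise $Y$ is obtained from a tube complex $Y'$ by attaching a last
tube $E\times[0,1]$, and $X$ is a graph of spaces. Each vertex space $V$
covers a component of $Y'$. Each edge corresponds to a product $\hat
E\times[0,1]$, where $\hat E$ is a connected cover of $E$. Thus $\hat E$
is either compact or a line.

Enlarge $K$ so that it is nonempty and connected. It meets only finitely
many of the sets $\hat E\times(0,1)$, and for each of these we choose a
tube $E_0\times[0,1]\subset\hat E\times[0,1]$. If $\hat E$ is compact, put
$E_0=\hat E$. If $\hat E$ is a line, let $E_0$ be a compact interval so
long that $E_0\times(0,1)$ contains $K\cap(\hat E\times(0,1))$. For a
vertex space $V$, let $K_V$ be the intersection of $V$ with the union of
$K$ and the chosen tubes. It is compact, and it is empty for all but
finitely many $V$. When it is not empty, induction provides a connected
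$\pi_1$-injective tube complex $C_V\subset V$ containing it.

Let $C$ be the union of the $C_V$ and the chosen tubes. It contains $K$
and is connected. The ends of the chosen tubes are local geodesics in $X$.
They remain local geodesics in any subpolyhedron that contains them, since
passing to a subpolyhedron does not decrease distances. So $C$ is a tube
complex.

Finally, $C$ is a graph of spaces over a subgraph of the graph of $X$. Its
vertex groups $\pi_1(C_V)$ are subgroups of the groups $\pi_1(V)$. Its
edge groups are the same as in $X$, because $E_0\subset\hat E$ is a
homotopy equivalence. A reduced word for $C$ is therefore a reduced word
for $X$. Nontrivial reduced words represent nontrivial elements
\cite[I.5.2]{Serre}, so $\pi_1(C)\to\pi_1(X)$ is injective.
\end{proof}

\section{Extensions of centralizers}\label{ice}

\begin{definition}
If $A$ is the centralizer of a nontrivial element of $G$, then
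$G*_A(A\times\Z^k)$ is obtained from $G$ by \emph{extending a
centralizer}. An \emph{ICE group} is a group obtained from a finitely
generated free group by finitely many such steps.
\end{definition}

\begin{thm}[{\cite[Theorem 4]{KM}; see also \cite{CG}}]\label{embedding}
A finitely generated group is a limit group if and only if it embeds in
an ICE group.
\end{thm}

In particular, ICE groups are CSA. The next lemma is the usual
construction of their classifying spaces, as in \cite[\S1.6]{Wilton},
carried out with flat metrics.

\begin{lemma}\label{model}
Every ICE group is the fundamental group of a tube complex.
\end{lemma}

\begin{proof}
We build the complex inductively so that its blocks are tori and every
noncyclic abelian subgroup is conjugate into the fundamental group of a
block. For a free group take a wedge of circles. Suppose that $Y$ has been
built for $G$, and let $G'=G*_A(A\times\Z^k)$.

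If $A$ is cyclic, represent a generator by a closed local geodesic in $Y$.
Add a new block $S^1\times T^k$, with $S^1$ of the same length, and join
$S^1\times\{pt\}$ to the geodesic by a tube.

If $A$ is not cyclic then, being maximal abelian, it is conjugate to the
fundamental group of a block $T$. Replace $T$ by $T\times T^k$ and attach
the tubes as before, identifying $T$ with $T\times\{pt\}$. The attaching
maps are still local isometries, because collapsing $T^k$ retracts each
new stage of the construction onto the old one without increasing lengths.

In both cases we get a tube complex with fundamental group $G'$, in which
$A\times\Z^k$ is the group of a block. It remains to check that a
noncyclic abelian subgroup $M<G'$ is conjugate into $G$ or $A\times\Z^k$.
Suppose not. Being finitely generated (Proposition \ref{standard}(4)), $M$
then acts by translations on a line in the Bass--Serre tree, and being
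noncyclic it has a nontrivial element that fixes this line. But $A$ is
malnormal in $G$, so no nontrivial element fixes two edges at a vertex of
type $G$.
\end{proof}

\begin{thm}\label{cat0}
Every limit group is the fundamental group of a tube complex, and so is a
CAT(0) group.
\end{thm}

\begin{proof}
By Theorem \ref{embedding} and Lemma \ref{model}, a limit group is
$\pi_1(X)$ for a connected covering space $X$ of a tube complex. Apply
Theorem \ref{exhaust} to the union $K$ of finitely many based loops that
generate $\pi_1(X)$. Then $\pi_1(C)\to\pi_1(X)$ is also surjective.
\end{proof}

\section{Isolated flats}\label{flats}

In this section $Y$ is a compact connected locally CAT(0) space and
$G=\pi_1(Y)$. A \emph{flat} in $\tilde Y$ is an isometrically embedded
Euclidean space of dimension at least $2$. We write $N_r$ for
$r$-neighborhoods. The following is the definition used in \cite{AB},
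with invariance of the family added as in \cite{HK}.

\begin{definition}[{\cite[3.2]{Hruska}}]\label{iflats}
The space $\tilde Y$ has \emph{isolated flats} if there is a $G$-invariant
family $\F$ of flats such that
\begin{enumerate}
\item for some $b$, every flat lies in $N_b(F)$ for some $F\in\F$;
\item for every $r$, the sets $N_r(F)\cap N_r(F')$ with $F\neq F'$ in $\F$
have uniformly bounded diameter.
\end{enumerate}
\end{definition}

For a tuple $S=(s_1,\dots,s_k)$ of elements of $G$, let $Z(S)$ be its
centralizer and put
$$D_c(S)=\{x\in\tilde Y: d(x,s_ix)\leq c\text{ for all }i\}.$$
Both conditions of the definition will come from the next lemma. Its proof
is the standard argument that centralizers act cocompactly on minimal sets
(see \cite{Ruane}).

\begin{lemma}\label{displace}
Fix $c$ and $k$. Up to simultaneous conjugation there are only finitely
many $k$-tuples $S$ with $D_c(S)\neq\emptyset$. For each of them $Z(S)$
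acts cocompactly on $D_c(S)$.
\end{lemma}

\begin{proof}
Choose a compact set $K$ with $GK=\tilde Y$. The set $\Phi$ of elements
that move some point of $K$ by at most $c$ is finite. If $hK$ meets
$D_c(S)$ then $h^{-1}Sh\in\Phi^k$, which proves the first claim. The tuple
$h^{-1}Sh$ determines the coset $Z(S)h$. So the closed set $D_c(S)$ is
covered by finitely many sets $Z(S)hK$, which proves the second.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $G$ is CSA, and that for some $c$ every flat lies in $D_c(g)$
for some $g\neq1$. Then $\tilde Y$ has isolated flats.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of $g\neq 1$ such that $D_c(g)$ contains a flat.
For each subgroup $A=Z(g)$ with $g\in\Omega$, choose a Euclidean space
$F_A$ as in Proposition \ref{standard}(4). Since $A$ is its own
normalizer, we can arrange that $F_{hAh^{-1}}=hF_A$ for all $h\in G$. Let
$\F$ be the family of the $F_A$.

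By Lemma \ref{displace}, $A=Z(g)$ acts cocompactly on $D_c(g)$, so
$D_c(g)\subset N_b(F_A)$ for some $b$. One $b$ works for all $g\in\Omega$,
because $\Omega$ consists of finitely many conjugacy classes. As $D_c(g)$
contains a flat, $F_A$ has dimension at least $2$. This proves (1).

Now let $A=Z(g)$ and $A'=Z(g')$ be distinct, with $g,g'\in\Omega$. Then
$g$ translates $F_A$ by $|g|\leq c$, and likewise for $g'$. Hence
$$N_r(F_A)\cap N_r(F_{A'})\subset D_{c+2r}(g,g').$$
Since $Z(g,g')=A\cap A'$ is trivial, Lemma \ref{displace} shows that the
set on the right is compact, and that up to the action of $G$ only
finitely many such sets occur. This proves (2).
\end{proof}

From now on $Y$ is a connected tube complex and $G$ is CSA. We verify the
hypothesis of Proposition \ref{criterion} in two lemmas, each proved by
induction on the number of tubes. If there are no tubes, then $\tilde Y$
is the product of a Euclidean space and a box, $G$ acts by translations,
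and both lemmas are immediate.

For the inductive steps, let $Y$ be obtained from $Y'$ by attaching
$E\times[0,1]$, and consider the equivariant projection $\tilde Y\to\T$ to
the Bass--Serre tree. If $E$ is a circle, the edge stabilizers are the
conjugates of an infinite cyclic group $\langle u\rangle$; otherwise they
are trivial. The fibre over a vertex is the universal cover of a component
of $Y'$, and we call it a \emph{vertex space}. The inductive hypothesis
applies to it, since its stabilizer is CSA. Every other fibre is a copy of
the universal cover of $E$, and we call it a \emph{slice}. We note three
properties of this picture.
\begin{itemize}
\item Every fibre is convex, by Proposition \ref{standard}(1). Its
stabilizer acts cocompactly on it, so only finitely many of its translates
meet any given ball.
\item A slice separates $\tilde Y$ into two open \emph{sides}. Since the
slice is convex, its union with either side is closed and convex.
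\item A connected set that lies in no fibre meets both sides of some
slice.
\end{itemize}

The appearance of a square in Case 2 below is modeled on the observation
in \cite[Section 4]{AB} that an axis crossing a strip bounds at most two
half-flats.

\begin{lemma}\label{parallel}
There is $N\geq1$ such that, for every $g\neq1$, every line parallel to an
axis of $g$ is an axis of $g^N$.
\end{lemma}

\begin{proof}
{\bf Claim.} There is $n\geq1$ such that if a nontrivial power $g^m$ fixes
a point $y\in\T$, then so does $g^n$.

Since $g^m$ fixes a point, $g$ fixes some vertex $v$. We may assume that
$y\neq v$. Then $g^m$ fixes the segment $[v,y]$, and hence an edge
containing $y$. In particular $E$ is a circle, and after conjugating we
have $g^m\in\langle u\rangle$, the stabilizer of this edge. Both $g$ and
$u$ lie in the abelian group $Z(g^m)$, so $g\in Z(u)$. Let $n$ be the
order of the torsion subgroup of the finitely generated abelian group
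$Z(u)/\langle u\rangle$. Then $g^n\in\langle u\rangle$, and the claim
follows.

Let $N'$ be a common multiple of the constants given by induction for the
components of $Y'$. We show that $N=2nN'$ works. Let $\ell$ be an axis of
$g$ and let $\ell'$ be parallel to $\ell$.

{\bf Case 1.} $\ell'$ lies in a fibre $W$. The $g$-invariant line $\ell$
lies in a bounded neighborhood of $W$, so all the translates $g^jW$ meet
one ball. Hence a nontrivial power of $g$ preserves $W$, and by the claim
$g^n$ does. If $W$ is a slice, then $W=\ell'$ and we are done. If $W$ is a
vertex space, then $g^n$ has an axis in $W$. This axis is parallel to
$\ell$ and hence to $\ell'$, so by induction $\ell'$ is an axis of
$g^{nN'}$.

{\bf Case 2.} $\ell'$ meets both sides of a slice $\Sigma$. Then every
line parallel to $\ell'$ meets $\Sigma$. Otherwise some such line would
lie in the union $H$ of $\Sigma$ with one of its sides. The distance to
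$H$ would then be a bounded convex function on $\ell'$, hence constant,
whereas it is zero at some points and positive at others.

Let $Q\times\R$ be the union of the lines parallel to $\ell$. Its
intersection with $\Sigma$ is a convex subset of $\Sigma$, hence a
geodesic or a point, and we have just seen that it projects onto $Q$. A
geodesic in a product projects to a geodesic or a point in each factor, so
$Q$ is isometric to an interval in $\R$, possibly degenerate. The isometry
of $Q$ induced by $g$ fixes the point corresponding to $\ell$. Its square
is therefore the identity, and $g^2$ preserves $\ell'$.
\end{proof}

\begin{lemma}\label{moved}
There is $c$ such that every flat lies in $D_c(g)$ for some $g\neq1$.
\end{lemma}

\begin{proof}
Flats contained in vertex spaces are handled by induction. Any other flat
$P$ lies in no fibre, so it is separated by a slice $\Sigma$. The convex
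set $P\cap\Sigma$ has dimension at most $1$, so it can separate $P$ only
if $P$ is a plane and $P\cap\Sigma$ is a whole line. Thus $E$ is a circle,
$\Sigma$ is an axis of a conjugate $g$ of $u$, and $P$ is a union of lines
parallel to $\Sigma$. By Lemma \ref{parallel}, $g^N$ moves every point of
$P$ by $N|u|$.
\end{proof}

\begin{thm}\label{ifp}
If a connected tube complex has CSA fundamental group, then its universal
cover has isolated flats. In particular, every limit group has a geometric
action on a CAT(0) space with isolated flats.
\end{thm}

\begin{proof}
The first statement follows from Lemma \ref{moved} and Proposition
\ref{criterion}. The second then follows from Theorem \ref{cat0} and
Proposition \ref{csa}.
\end{proof}

\begin{remark}
The CSA hypothesis cannot be omitted. Two square tori joined by a tube
along coordinate circles form the product of a circle with a graph of rank
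$2$, and the flats in its universal cover are not isolated.
\end{remark}

\end{document}
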